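\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oe}{\mathcal{O}}
\newcommand{\Lb}{\overline{\mathcal{L}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\roman{enumi}.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{D}[thm]{Definition}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}

\title[Points of a curve near subgroups of codimension 2]
{Points of a curve near the translated codimension $2$ subgroups of a power of an elliptic curve: a short proof}
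\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve and $C\subset E^g$ a transverse curve, both over $\Qb$. Only finitely many points of $C$ are close, in the sense of the height, to an algebraic subgroup of codimension $2$ translated by a point of a given group $\Gamma$ of finite rank. For $\Gamma=0$ the same holds for weak-transverse curves. Viada deduced this from a uniform Vojta inequality and a nearly optimal lower bound for the essential minimum, later established by Galateau.

We give a short proof which quotes neither result. By compactness, one pair of morphisms with real coefficients replaces all the subgroups. Points of large height are then excluded by Thue's method, and points of bounded height by comparing two measures on the curve.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the vocabulary. Let $C$ be an irreducible curve in a semi-abelian variety $A$, both over $\Qb$. One calls $C$
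\begin{itemize}
\item \emph{transverse}, when no translate of an algebraic subgroup other than $A$ contains it;
\item \emph{weak-transverse}, when no algebraic subgroup other than $A$ contains it.
\end{itemize}
For $F\subset A(\Qb)$, let $S_r(C,F)$ be the set of algebraic points of $C$ which lie in $B+F$ for some semi-abelian subvariety $B$ of codimension at least $r$. The study of these sets goes back to Bombieri, Masser and Zannier \cite{BMZ}, who treated transverse curves in tori.

From now on $A=E^g$, where $E$ is an elliptic curve with or without complex multiplication. Let $\|\xi\|^2$ be the largest N\'eron--Tate height of a coordinate of $\xi\in E^g(\Qb)$. For $\varepsilon\ge0$ and a subgroup $\Gamma\subset E^g(\Qb)$ of finite rank, put
$$\Oe_\varepsilon=\{\xi:\|\xi\|\le\varepsilon\},\qquad \Gamma_\varepsilon=\Gamma+\Oe_\varepsilon .$$

\begin{thm}\label{main}
Let $C\subset E^g$ be an irreducible curve over $\Qb$.
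\begin{enumerate}
\item For $C$ weak-transverse, $S_2(C,\Oe_\varepsilon)$ is finite for some $\varepsilon>0$.
\item For $C$ transverse and $\Gamma$ of finite rank, $S_2(C,\Gamma_\varepsilon)$ is finite for some $\varepsilon>0$.
\end{enumerate}
\end{thm}

Together with the cases $\varepsilon=0$, which it contains, this is Conjecture 1.1 of Viada \cite{V08}. Her main result, Theorem 1.5 there, deduces it from a conjectural Bogomolov type bound. Galateau \cite{Gal} proved that bound, so Theorem \ref{main} is due to these two authors. Our contribution is the proof.

Earlier cases are in \cite{V03} and \cite{RV}, and a toric analogue is in \cite{HabT}. For $\varepsilon=0$, Habegger and Pila \cite{HP} settled curves in all abelian varieties by o-minimality, and Dogra and Pandit \cite{DP} gave a $p$-adic proof for transverse curves. Both proofs import a height bound. A proof of the abelian Zilber--Pink Conjecture has been announced in \cite{OAI}.

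The known proof of Theorem \ref{main} has three layers. The height is bounded by means of the Vojta inequality of R\'emond and Viada \cite{RV}, which is uniform in the subgroup. Normal forms for morphisms and Dirichlet's Theorem then reduce the problem to finitely many subgroups. Finally, Galateau's bound is applied to an auxiliary curve. The exponents in the last two layers have to match, and for this reason the bound must be nearly optimal.

Here no exponents have to match. From an infinite sequence of counterexamples we extract two real linear combinations $u,v$ of the coordinates whose values, suitably rescaled, converge. This treats parts i. and ii. at once, and leaves two cases.
\begin{itemize}
\item[(1)] The height tends to infinity. This contradicts an inequality of Vojta type for one fixed pair of morphisms near $(u,v)$. We prove the inequality from scratch (Proposition A).
\item[(2)] The height is bounded. Then the points equidistribute both for a measure attached to $u$ and for a measure attached to $v$, and these measures differ (Proposition B).
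\end{itemize}
Beyond the basic theory of heights, we quote the lemmas of Gelfond, Siegel and Eisenstein in (1), and Zhang's inequality for a metrized line bundle on a curve in (2).

Several ideas are borrowed. Compactness in spaces of real homomorphisms appears in work of R\'emond \cite{Rem}, Habegger \cite{HabA} and K\"uhne \cite{Kue}. Step (2) uses the variational argument of Szpiro, Ullmo and Zhang \cite{SUZ}, and compares measures in the spirit of \cite{Ull} and \cite{Z98}. The work closest to it is that of DeMarco and Mavraki \cite{DM}, who use real combinations of sections and their curvature measures to prove an analogue of Theorem \ref{main} for non-isotrivial elliptic surfaces.

Step (1) follows the general plan of Vojta \cite{Voj} and Bombieri \cite{Bom}. Its outcome is a variant of \cite[Proposition 2.1]{RV}; see \cite{BDK} for a recent inequality of the same shape. Our auxiliary identity is modelled on the Pad\'e identities used for tori in \cite{BS} and \cite{AMZ}. It has bounded degree in the second point, so that one resultant does the work of Roth's Lemma.

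\section{Preliminaries}

\subsection{Heights}
Fix an embedding $\Qb\subset\C$. We write $h$ for the absolute logarithmic Weil height. The height of a polynomial is the projective height of its coefficients.

We take $E\subset\PP^2$ in short Weierstrass form, with origin $(0:1:0)$ and abscissa $\wp:E\to\PP^1$. The N\'eron--Tate height is the square of a norm on
$$V=E(\Qb)\otimes\R,$$
and we normalise it so that $\|w\|^2=h(w)+O(1)$ on $E(\Qb)$.

Let $X$ be the smooth projective model of $C$. Fix a non-constant $t:X\to\PP^1$, of degree $e$, and put $h(x)=h(t(x))$ for $x\in X(\Qb)$.

\subsection{Real morphisms}
Let $\omega$ be a holomorphic form on $E(\C)$ with $i\int\omega\wedge\overline\omega=1$. The action on $\omega$ identifies $\F=\End(E)\otimes\R$ with $\R$ or $\C$, and $V$ is a normed $\F$-vector space. A \emph{real morphism} is an element of
$$M=\Mor_{\Qb}(X,E)\otimes\R .$$
The constant morphisms give $V\subset M$. By linearity, each $u\in M$ has values $u(x)\in V$ and a holomorphic differential $\omega_u=u^*\omega$ on $X(\C)$. Both are $\F$-linear in $u$. As $h$ is the height of an ample divisor on $X$, for fixed morphisms $f_j$ and all $c_j\in\F$ we have
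\begin{equation}\label{cont}
\Big\|\sum_j c_jf_j(x)\Big\|=O\Big(\max_j|c_j|\,\sqrt{1+h(x)}\Big).
\end{equation}

We call $u,v\in M$ \emph{independent} if $\omega_u$ and $\omega_v$ are linearly independent over $\C$. For such a pair we set
$$\Lambda(u,v)=\frac{|\omega_u|^2|\omega_v|^2-|\langle\omega_u,\omega_v\rangle|^2}{|\omega_u|^2+|\omega_v|^2}>0,
\qquad\text{where }\langle\alpha,\beta\rangle=i\int_{X(\C)}\alpha\wedge\overline\beta .$$
This function is continuous and homogeneous of degree $2$ in $(\omega_u,\omega_v)$. If $u$ is a morphism, then $|\omega_u|^2=\deg u$.

\subsection{Transverse and weak-transverse curves}
Let $\pi_1,\dots,\pi_g:X\to E$ be the coordinates. A vector $\lambda\in\F^g$ defines the real morphism $\sum\lambda_j\pi_j$, which we also denote by $\lambda$. We give $\F^g$ its standard hermitian norm.

\begin{lem}\label{split}
After renumbering the coordinates, $\F^g=\F^r\oplus N$, where $\omega_{\pi_1},\dots,\omega_{\pi_r}$ are linearly independent over $\C$ and each $\nu\in N$ takes a constant value $\nu(C)\in V$. If $C$ is transverse, then $N=0$. If $C$ is weak-transverse, then $\nu\mapsto\nu(C)$ is injective on $N$.
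\end{lem}

\begin{proof}
Let $H\subset E^g$ be the image of the Jacobian of $X$, and let $r=\dim H$. The curve $C$ lies in a translate of $H$, and non-zero invariant forms on $H$ pull back to non-zero forms on $X$. So the $\omega_{\pi_j}$ span a space of dimension $r$, and we may assume that the first $r$ are a basis.

Since $E^g/H$ is isogenous to $E^{g-r}$, there are linearly independent $\nu_1,\dots,\nu_{g-r}\in\End(E)^g$ vanishing on $H$. Let $N$ be their $\F$-span. Its elements are constant on $X$ and have differential zero, so $N\cap\F^r=0$.

If $C$ is transverse, then $r=g$. If $C$ is weak-transverse, it lies in the kernel of no non-zero homomorphism $E^g\to E$. Hence the points $\nu_j(C)$ define an injection $\End(E)^{g-r}\to E(\Qb)$, which remains injective after tensoring with $\R$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

We state the two key propositions and deduce the theorem. Their proofs occupy Sections \ref{large} and \ref{small}, which do not depend on each other.

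\begin{propA}
Let $u,v\in M$ be independent. Let $x_k\in X(\Qb)$, and let $a_k\to\infty$ be powers of $2$ with $a_k^2/4\le h(x_k)\le a_k^2$. Then $u(x_k)/a_k$ and $v(x_k)/a_k$ do not both converge in $V$.
\end{propA}

\begin{propB}
Let $u,v\in M$ be independent. Let $x_k\in X(\Qb)$ be a sequence of distinct points of bounded height. Then $u(x_k)$ and $v(x_k)$ do not both converge in $V$.
\end{propB}

\begin{proof}[Proof of Theorem \ref{main}]
In part i. put $\Gamma=0$. Let $U\subset V$ be the $\F$-span of the coordinates of the points of $\Gamma$, and let $U'=U+\{\nu(C):\nu\in N\}$. Both spaces have finite dimension. By Lemma \ref{split}, in either part there is $c>0$ with
\begin{equation}\label{away}
\dist(\nu(C),U)\ge c|\nu|\qquad\text{for }\nu\in N .
\end{equation}

Suppose that the theorem fails. Then there are distinct points $x_k\in X(\Qb)$ and abelian subvarieties $B_k$ of codimension at least $2$ such that the image of $x_k$ lies in $B_k+\Gamma+\Oe_{1/k}$. Let $a_k\ge1$ be the least power of $2$ with $a_k^2\ge h(x_k)$. The homomorphisms $E^g\to E$ vanishing on $B_k$ span a subspace $W_k\subset\F^g$ of $\F$-dimension at least $2$, and
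\begin{equation}\label{near}
\dist(\lambda(x_k),U)\le g|\lambda|/k\qquad\text{for }\lambda\in W_k .
\end{equation}

Write $\lambda\in W_k$ as $\lambda'+\nu$ with $\lambda'\in\F^r$ and $\nu\in N$. Relations (\ref{away}) and (\ref{near}) give
$$c|\nu|\le\|\lambda'(x_k)\|+g(|\lambda'|+|\nu|)/k .$$
For $k$ large, (\ref{cont}) now yields $|\nu|=O(a_k|\lambda'|)$. Therefore $\lambda\mapsto\lambda'$ is injective on $W_k$, and by (\ref{near})
\begin{equation}\label{near2}
\dist\big(\lambda'(x_k)/a_k,\,U'\big)=O(|\lambda'|/k).
\end{equation}

Choose an orthonormal pair $u_k,v_k$ in the image of $W_k$ in $\F^r$. Along a subsequence it converges to an orthonormal pair $u,v\in\F^r$. These vectors are linearly independent over $\C$, so $u$ and $v$ are independent by Lemma \ref{split}.

By (\ref{cont}) and (\ref{near2}), the sequences $u(x_k)/a_k$ and $v(x_k)/a_k$ are bounded and their distance from $U'$ tends to $0$. Since $U'$ has finite dimension, both converge along a further subsequence. We may also assume that $a_k\to\infty$ or that $a_k$ is constant. The first case contradicts Proposition A, and the second contradicts Proposition B.
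\end{proof}

\section{PART I: Thue's Method and the Points of large Height}\label{large}

The morphism $E\times E\to\PP^1$, $(w,\zeta)\mapsto\wp(w+\zeta)$, is given near each point by a pair of bihomogeneous forms which do not both vanish there. Fix finitely many pairs which cover $E\times E$, and let $\kappa$ bound their degrees. It depends only on $E$.

\begin{propo}\label{vojta}
Let $u,v:X\to E$ be independent morphisms. There is $c=c(u,v)$ such that
\begin{equation}\label{ineq}
\|au(x)-u(y)\|^2+\|av(x)-v(y)\|^2\ge\frac{\Lambda(u,v)}{2e\kappa}\,a^2h(x)
\end{equation}
whenever $a\ge c$ is a power of $2$ and $x,y\in X(\Qb)$ satisfy $h(x)\ge c$ and $h(y)\ge ca^2$.
\end{propo}

We need no control on $c$. Only the continuity of $\Lambda$ matters.

\begin{proof}[Proof of Proposition A]
Suppose that both sequences converge, and let $\delta>0$. Write $u$ and $v$ as real combinations of finitely many morphisms, and replace the coefficients by nearby rationals. By (\ref{cont}) we obtain an independent pair $u',v'$ with $\Lambda(u',v')\ge\Lambda(u,v)/2$ and
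$$\|(u-u')(x_k)\|\le\delta a_k,\qquad\|(v-v')(x_k)\|\le\delta a_k\qquad\text{for all }k.$$
Both sides of (\ref{ineq}) are homogeneous of degree $2$ in $(u,v)$. Clearing denominators, we see that Proposition \ref{vojta} holds for $u',v'$.

Take $k$ large and then $l$ much larger. The hypotheses hold for $x=x_k$, $y=x_l$ and $a=a_l/a_k$, because $h(x_l)\ge a^2a_k^2/4$. By convergence,
$$\|au'(x_k)-u'(x_l)\|=a_l\,\|u'(x_k)/a_k-u'(x_l)/a_l\|\le3\delta a_l,$$
and likewise for $v'$. As $a^2h(x_k)\ge a_l^2/4$, relation (\ref{ineq}) gives $18\delta^2\ge\Lambda(u,v)/(16e\kappa)$. This is false for small $\delta$.
\end{proof}

The rest of the section proves Proposition \ref{vojta}. The letter $a$ ranges over the powers of $2$. \emph{Implied constants may depend on $E,X,t,u,v$, but not on $a,x,y$.} Let $K$ be a number field over which all the fixed data are defined.

\subsection{Classical tools}
Sums $\sum_\sigma$ over the places of a number field $L$ carry the usual weights $[L_\sigma:\Q_\sigma]/[L:\Q]$. We use the following three statements.

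\smallskip\noindent
\emph{Gelfond's Lemma} \cite[Theorem 1.6.13]{BG}. If $F=F_1\cdots F_m$ is a non-zero polynomial, then $|h(F)-\sum h(F_j)|$ is at most the sum of the partial degrees of $F$.

\smallskip\noindent
\emph{Siegel's Lemma} \cite[\S2.9]{BG}. A system of $m$ homogeneous linear equations over $K$ in $m'>m$ unknowns, each of height at most $H$, has a non-zero solution over $K$ of height at most $\frac{m}{m'-m}(H+\log m')+c(K)$.

\smallskip\noindent
\emph{Eisenstein's Lemma} (\cite[Theorem 1.2]{BB}, applied to an irreducible factor). Let $\sum_{j\ge1}c_j\tau^j\in L[[\tau]]$ be a root of a non-zero $F\in L[\tau][Z]$ of total degree at most $d$. Then there are reals $b_\sigma\ge1$, almost all equal to $1$, with $|c_j|_\sigma\le b_\sigma^j$ for all $j$ and $\sum_\sigma\log b_\sigma\le c(d)(1+h(F))$.

\smallskip
For a polynomial $F$, let $|F|_\sigma$ be the maximum of the absolute values of its coefficients if $\sigma$ is finite, and their sum if $\sigma$ is infinite. This norm is submultiplicative. The sum $\sum_\sigma\log|F|_\sigma$ exceeds $h(F)$ by at most the logarithm of the number of monomials. Expanding the Sylvester determinant gives
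\begin{equation}\label{res}
|\Res_W(F,G)|_\sigma\le|F|_\sigma^{\deg_WG}\,|G|_\sigma^{\deg_WF}.
\end{equation}

Since $[2]^*\Oe(1)\cong\Oe(4)$, duplication on $E$ is given by a triple $F_2$ of quartic forms without common zero on $E$. By iteration, $[a]$ is given by a triple $F_a$ of forms of degree $a^2$, again without common zero on $E$, with
\begin{equation}\label{dup}
|F_a|_\sigma\le|F_2|_\sigma^{(a^2-1)/3}.
\end{equation}
Here the norm of a triple is the largest of the three norms. Iterating the duplication formula for $\wp$ in the same way, we get $\wp\circ[a]=\Phi_a(\wp)/\Psi_a(\wp)$, with $\Phi_a,\Psi_a$ coprime, of degree at most $a^2$ and of joint height $O(a^2)$.

\subsection{Tame functions}
On $X\times X$, with coordinates $(z_1,z_2)$, consider the functions
$$t_1=t(z_1),\quad t_2=t(z_2),\quad p=\wp\big(au(z_1)-u(z_2)\big),\quad q=\wp\big(av(z_1)-v(z_2)\big).$$

\begin{D}
A non-zero polynomial in $S$ and other variables, depending on $a$, is \emph{tame} if its height and its degree in $S$ are $O(a^2)$, and its other degrees are $O(1)$. A rational function $f$ on $X\times X$ is \emph{tame} if $\chi(t_1,t_2,f)=0$ for a tame polynomial $\chi(S,T,Z)$.
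\end{D}

By Gelfond's Lemma, factors of tame polynomials are tame. So $\chi$ can be taken irreducible, and we then call it $\chi_f$. By (\ref{res}), a non-zero resultant of two tame polynomials, with respect to a variable other than $S$, is tame.

\begin{lem}\label{tame}
A bounded number of field operations, applied to tame functions, gives a tame function. The functions $p$ and $q$ are tame.
\end{lem}

\begin{proof}
Let $f,f'$ be non-zero and tame, and omit $S,T$ from the notation. Then $f+f'$ and $ff'$ are roots of the tame polynomials
$$\Res_W\big(\chi_f(W),\chi_{f'}(Z-W)\big),\qquad\Res_W\big(\chi_f(W),W^{\deg_Z\chi_{f'}}\chi_{f'}(Z/W)\big).$$
For $1/f$, reverse the coefficients of $\chi_f$. A square root of $f$ is a root of $\chi_f(Z^2)$. Functions which do not depend on $a$ are tame.

Let $\chi(S,W)$ be the irreducible relation between $t$ and $\wp\circ u$. Then $\wp(au(z_1))$ is a root of the non-zero polynomial $\Res_W(\chi,\Phi_a(W)-Z\Psi_a(W))$. Its Sylvester determinant has at most $a^2$ rows coming from the fixed polynomial $\chi$, and $O(1)$ other rows. So it is tame by (\ref{res}). By the Weierstrass equation, the ordinate of $au(z_1)$ is tame too. The addition formula now shows that $p$ is tame. The same argument applies to $q$.
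\end{proof}

\subsection{The auxiliary identity}
We express $t_1^{2n}$ as a rational function of $t_1,p,q$ whose degree in $t_1$ is less than $n$.

\begin{lem}\label{aux}
There are positive integers $n$ and $D=O(1)$ with $n/D=4a^2\Lambda(u,v)/e$, and polynomials $A_0,A_1\in K[S,P,Q]$ of joint height $O(a^2)$, of degree less than $n$ in $S$ and less than $4D$ in each of $P,Q$, such that
\begin{equation}\label{id}
A_0(t_1,p,q)+t_1^{2n}A_1(t_1,p,q)=0 .
\end{equation}
Moreover $f=A_1(t_1,p,q)$ is non-zero and tame.
\end{lem}

\begin{proof}
The map $X\times X\to E^2$ with components $au(z_1)-u(z_2)$ and $av(z_1)-v(z_2)$ pulls back the product of the forms $\omega$ on the two factors to
$$-a\big(\omega_u(z_1)\wedge\omega_v(z_2)-\omega_v(z_1)\wedge\omega_u(z_2)\big).$$
The degree of the map is the squared $L^2$-norm of this form. This equals $2a^2\Delta$, where $\Delta>0$ is the numerator of $\Lambda(u,v)$. Hence the rational maps $(p,q)$, $(t_1,q)$ and $(t_1,p)$ from $X\times X$ to the plane are dominant, of degrees
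\begin{equation}\label{degs}
8a^2\Delta,\qquad 2e\deg v,\qquad 2e\deg u .
\end{equation}

Let $R\in K[S,P,Q]$ be the irreducible relation between $t_1,p,q$. Its degrees in $S,P,Q$ are the numbers (\ref{degs}), each divided by $[\Qb(X\times X):\Qb(t_1,p,q)]$. So $n=\deg_SR$ and $D=\deg_PR+\deg_QR$ are as claimed. The irreducible polynomials $\chi_p(S,T,P)$ and $\chi_q(S,T,Q)$ both involve $T$ and are not proportional. Their resultant in $T$ is therefore non-zero, and $R$ divides it. Thus $R$ is tame.

We look for $G\ne0$, of degree less than $2n$ in $S$ and less than $3D$ in each of $P,Q$, such that $RG$ contains no power $S^j$ with $n\le j<2n$. There are $18nD^2$ unknowns and at most $16nD^2$ equations, each of height at most $h(R)$. Siegel's Lemma gives a solution with $h(G)=O(a^2)$. Then $RG=A_0+S^{2n}A_1$ with the required degrees and height, and (\ref{id}) holds. We scale $G$ so that some coefficient of $RG$ is $1$.

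If $f=0$, then also $A_0(t_1,p,q)=0$. But $p,q$ are algebraically independent and $t_1$ has degree $n$ over $\Qb(p,q)$. This would force $A_0=A_1=0$, so $f\ne0$. Finally, $f$ is a sum of $O(1)$ terms $c_{ij}(t_1)p^iq^j$ in which each $c_{ij}(t_1)$ is tame. So $f$ is tame by Lemma \ref{tame}.
\end{proof}

\subsection{The zero estimate}

\begin{lem}\label{zero}
Let $F(S,T)$ be tame. There is $c$, independent of $a$, with the following property. If $\xi,\eta\in\Qb$ satisfy $h(\xi)\ge1$ and $h(\eta)\ge ca^2$, then $F(S,\eta)$ is non-zero and its order at $S=\xi$ is $O(1+a^2/h(\xi))$.
\end{lem}

\begin{proof}
The polynomial $F$ is the product of a polynomial in $S$ and of $O(1)$ irreducible polynomials involving $T$. All these factors are tame, so we may treat them separately.

If $F$ involves only $S$ and has order $m$ at $\xi$, Gelfond's Lemma gives $m\,h(\xi)=O(a^2)$.

If $F=T-\eta'$, then $h(\eta')=O(a^2)$. So $\eta\ne\eta'$ for $c$ large.

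If $F$ is irreducible and involves both variables, then $\Res_T(F,\partial F/\partial S)$ is a non-zero tame polynomial in $S$, lying in the ideal $(F,\partial F/\partial S)$. If $F(S,\eta)$ has order $m$ at $\xi$, this resultant has order at least $m-1$. We conclude by the first case.
\end{proof}

\subsection{The leading coefficient}

\begin{proof}[Proof of Proposition \ref{vojta}]
Put
$$\xi=t(x),\quad\eta=t(y),\quad w_1=au(x)-u(y),\quad w_2=av(x)-v(y).$$
For $c$ large, $\xi$ and $\eta$ are finite and $t,u,v$ are unramified at $x$. We restrict $p,q,f$ to the curve $X\times\{y\}$ and expand them at $x$ in the parameter $\tau=t-\xi$, over $L=K(x,y)$. The series $p$ and $q$ have at most double poles.

Since $f\neq0$ on $X\times X$, the polynomial $\chi_f(S,T,0)$ is non-zero, hence tame. If the series $f$ has no pole, it divides $\chi_f(\xi+\tau,\eta,0)$ in $L[[\tau]]$. So by Lemma \ref{zero} the series $f$ is non-zero, and
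\begin{equation}\label{order}
\ord f\le O(1+a^2/h(\xi)).
\end{equation}

Next we bound the expansions of $p$ and $q$. Write $u(z)-u(x)=(\theta_1:1:\theta_2)$ and $v(z)-v(x)=(\theta_3:1:\theta_4)$, with $\theta_j\in\tau L[[\tau]]$. Each $\theta_j$ is the restriction to $X\times\{x\}$ of a fixed function on $X\times X$. Hence it is a root of $\chi(\xi+\tau,\xi,Z)$, for a fixed irreducible $\chi(S,T,Z)$ involving $Z$. This specialisation is non-zero, because $T-\xi$ does not divide $\chi$. It has degree $O(1)$ and height $O(h(\xi))$.

Let $b_\sigma$ be the largest of the four numbers given by Eisenstein's Lemma, doubled if $\sigma$ is infinite. Then
\begin{equation}\label{radius}
\sum_\sigma\log b_\sigma=O(h(\xi)).
\end{equation}
For a series $\theta=\sum c_j\tau^j$, let $[\theta]_\sigma$ be the supremum of the $|c_j|_\sigma b_\sigma^{-j}$ if $\sigma$ is finite, and their sum if $\sigma$ is infinite. This norm is submultiplicative, and $[\tau]_\sigma\le1$ and $[\theta_j]_\sigma\le1$.

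We have $au(z)-u(y)=w_1+\zeta$, where $\zeta$ is the point with coordinates $F_a(\theta_1,1,\theta_2)$. Substitute $(w_1,\zeta)$ into one of our fixed pairs of forms which is valid at $(w_1,0)$. We get $p=p_1/p_0$, with power series $p_0,p_1$ that do not both vanish at $\tau=0$. Hence $\ord p_0\le2$, and by (\ref{dup})
\begin{equation}\label{pq}
\sum_\sigma\log\max([p_0]_\sigma,[p_1]_\sigma)\le\kappa\,h(w_1)+O(a^2).
\end{equation}
In the same way $q=q_1/q_0$, with $w_2$ in place of $w_1$.

Consider the two power series $\tilde A_j=(p_0q_0)^{4D}A_j(\xi+\tau,p,q)$, for $j=0,1$. By Lemma \ref{aux} and (\ref{pq}),
\begin{equation}\label{size}
\sum_\sigma\log\max_j[\tilde A_j]_\sigma\le n\,h(\xi)+4D\kappa\big(h(w_1)+h(w_2)\big)+O(a^2).
\end{equation}
Let $m=\ord\tilde A_1$. Then $m\le16D+\ord f$, so $m\,h(\xi)=O(h(\xi)+a^2)$ by (\ref{order}). Let $\alpha_j$ be the coefficient of $\tau^m$ in $\tilde A_j$. Then $\alpha_1\ne0$, and (\ref{id}) gives $\alpha_0=-\xi^{2n}\alpha_1$. Since $|\alpha_j|_\sigma\le b_\sigma^m[\tilde A_j]_\sigma$, relations (\ref{radius}) and (\ref{size}) yield
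$$2n\,h(\xi)=h(\alpha_0:\alpha_1)\le n\,h(\xi)+4D\kappa\big(h(w_1)+h(w_2)\big)+O(h(\xi)+a^2).$$
Inserting the value of $n/D$, we obtain
$$\|w_1\|^2+\|w_2\|^2\ge\frac{\Lambda(u,v)}{e\kappa}\,a^2h(x)-O(h(x)+a^2).$$
When $a$ and $h(x)$ are large, the error is at most half the main term.
\end{proof}

\section{PART II: Two Measures and the Points of bounded Height}\label{small}

We use Zhang's inequality in the following form. Heights and intersection numbers are normalised so as not to depend on the ground field.

\begin{thm}[{\cite[Theorem 1.10]{Z95}}]\label{zhang}
Let $\Lb$ be an ample line bundle on $X$ with a semipositive adelic metric. For every sequence of distinct points $x_k\in X(\Qb)$,
$$\liminf_k h_{\Lb}(x_k)\ge\frac{\Lb^2}{2\deg\mathcal L}.$$
\end{thm}

The canonical metric on the bundle $\Oe(1)$ of $E$ is semipositive. It has height $\|\cdot\|^2$, self-intersection $0$, and curvature $3i\,\omega\wedge\overline\omega$ on $E(\C)$; see \cite[\S2]{Z95}. For $u\in M$ we put $\mu_u=3i\,\omega_u\wedge\overline{\omega_u}$.

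\begin{proof}[Proof of Proposition B]
Suppose that both sequences converge. Subtracting the limits, which are constant real morphisms, we may assume that $u(x_k)\to0$ and $v(x_k)\to0$. Write $u$ and $v$ as real combinations of finitely many morphisms $f_j$. Let $K\subset\C$ be a non-real number field over which $X$, $E$ and the $f_j$ are defined, and put $\rho=2/[K:\Q]$.

Let $\psi$ be a smooth real function on $X(\C)$ which vanishes near the finitely many zeros of $\omega_u$ and $\omega_v$. Write $\psi[x]$ for its mean over the conjugates of $x$ over $K$. We claim that
\begin{equation}\label{equi}
\lim_k\psi[x_k]=\frac{\int\psi\,\mu_u}{\int\mu_u}.
\end{equation}

Let $f:X\to E$ be a non-constant morphism over $K$, and let $s\in\R$. The pull-back by $f$ of the canonically metrized $\Oe(1)$ has degree $\int\mu_f$. Its self-intersection is $0$, by the projection formula. Multiply its metric by $\exp(-s\psi)$ at the place $K\subset\C$. The curvature there becomes $\mu_f+s\,dd^c\psi$, where $dd^c=\frac i\pi\partial\overline\partial$. If this form is non-negative, Theorem \ref{zhang} gives
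\begin{equation}\label{var}
\liminf_k\big(\|f(x_k)\|^2+\rho s\,\psi[x_k]\big)\ge\rho\,\frac{2s\int\psi\,\mu_f+s^2\int\psi\,dd^c\psi}{2\int\mu_f}.
\end{equation}
Replacing $(f,s)$ by $(mf,m^2s)$ multiplies the curvature and both sides of (\ref{var}) by $m^2$. So the same statement holds for every rational combination $f$ of the $f_j$ with $\omega_f\ne0$.

Fix $s$ so small that $\mu_u+s\,dd^c\psi$ is strictly positive on the support of $\psi$. Let the rational coefficients of $f$ tend to those of $u$. Eventually $\mu_f+s\,dd^c\psi\ge0$ everywhere. Since the $x_k$ have bounded height and $u(x_k)\to0$, relation (\ref{cont}) shows that $\limsup_k\|f(x_k)\|$ tends to $0$. In the limit, (\ref{var}) becomes
$$\liminf_k\,s\,\psi[x_k]\ge s\,\frac{\int\psi\,\mu_u}{\int\mu_u}+s^2\,\frac{\int\psi\,dd^c\psi}{2\int\mu_u}.$$
Divide by $|s|$ and let $s\to0$ from either side. This proves (\ref{equi}).

The same argument applies to $v$, and the left side of (\ref{equi}) is unchanged. As $\psi$ is arbitrary, $\mu_u/\int\mu_u=\mu_v/\int\mu_v$ outside a finite set. Thus the meromorphic function $\omega_u/\omega_v$ has constant modulus, so it is constant. This contradicts the independence of $u$ and $v$.
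\end{proof}

\section{Final Remarks}

\subsection{The intermediate theorems}
Theorem 1.2 of \cite{V08} bounds the height of the two sets in Theorem \ref{main}. Theorem 1.3 of \cite{V08} says that, in each codimension $r\ge2$, the two finiteness statements are equivalent. Both are steps of the original proof. Here they are consequences, since $S_r(C,F)\subset S_2(C,F)$.

\subsection{Effectivity}
Our argument gives no value for $\varepsilon$, and the main theorem of \cite{V08} is ineffective as well. For $C$ transverse and $\Gamma=0$, an effective $\varepsilon$ is the subject of a separate result, \cite[Theorem 1.6]{V08}, which we do not reprove.

\end{document}
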